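\documentclass[reprint,prl]{revtex4-2}
\usepackage{amsmath,amssymb,booktabs}

\begin{document}
\title{On the smallest radiative loss of an electron entering the nonperturbative regime of QED in an optical field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest probability with which an electron can reach $\alpha\chi_e^{2/3}=1$, the conjectured limit of perturbative strong-field QED, without emitting a photon. The optimization runs over all vacuum fields of given wavelength $\lambda$ and power $\mathcal P$, for a straight trajectory and a locally constant field emission rate. We prove that the smallest optical depth decreases as $1/\ln\mathcal P$, characterize the constant in this law, and give an explicit lower bound at every power. Sub-cycle pulses are not required: a logarithmic phase across the aperture gives a multi-cycle pulse a sub-cycle front along the electron path. With the power and energy of a 10~PW, 30~fs laser, a correctly phased 140~GeV electron on the axis arrives without any emission with probability above $1/3$ at $\lambda=0.4~\mu$m. At $0.8~\mu$m the probability exceeds $1.4\%$, against an estimated few times $10^{-6}$ for the bi-dipole wave, which maximizes $\chi_e$. Circular polarization removes the need for phase synchronization.
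\end{abstract}

\maketitle

Collisions of electron beams with intense laser pulses now give experimental access to quantum radiation reaction \cite{Gonoskov2022,Los2026}. They are governed by the parameter $\chi_e$, the field in the electron rest frame in units of $E_{\rm S}=m_e^2c^3/(e\hbar)$ \cite{Ritus1985}. Here $m_e$ is the electron mass, $e$ is the elementary charge, and Gaussian units are used. The Ritus-Narozhny conjecture states that the loop expansion of strong-field quantum electrodynamics (QED) ceases to work at $\alpha\chi_e^{2/3}\approx1$, where $\alpha$ is the fine structure constant \cite{Ritus1972,Narozhny1980}.

We first fix the terminology and the model. By the nonperturbative limit we mean $\chi_e=\alpha^{-3/2}\approx1604$. The laser field is a prescribed solution of the vacuum Maxwell equations. An electron of energy $\mathcal E_e=\gamma_em_ec^2$ crosses it along a straight line at the speed $c$, and its energy changes only by emission. The emission rate is that of the locally constant field approximation (LCFA) at large $\chi_e$ \cite{Ritus1985},
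\begin{equation}\label{W}
W_\gamma=C_0\frac{\alpha m_ec^2\chi_e^{2/3}}{\hbar\gamma_e},\quad
C_0=\frac{14\,\Gamma(\frac23)}{3^{7/3}}=1.4605 .
\end{equation}
The time integral of $W_\gamma$ up to the moment when the limit is reached is the optical depth $N$. The probability of arriving there without emission is $p=\exp(-N)$. The full LCFA rate is treated near the end of the paper.

Several ways of keeping $N$ small have been proposed. They employ compressed colliding bunches \cite{Yakimenko2019}, attosecond pulses from a plasma mirror \cite{Baumann2019}, or crystals \cite{DiPiazza2020}. For optical pulses in vacuum, oblique incidence shortens the interaction and allows $\chi_e\sim100$ \cite{Blackburn2019}, and very short pulses can quench emission \cite{Harvey2017}. Jirka, Sasorov and Bulanov \cite{Jirka2022} found that one third of the 140~GeV electrons crossing the strong-field region of an azimuthally polarized 10~PW pulse reach the limit. Their $\lambda^3$ scheme needs a pulse lasting half a period, i.e., 1.3~fs at $\lambda=0.8~\mu$m. Olofsson and Gonoskov \cite{Olofsson2022}, building on Refs.~\cite{Bassett1986,Sheppard1994}, showed that the bi-dipole wave gives the largest $\chi_e$ at fixed power. That optimization does not include the losses on the way to the focus.

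Here we optimize $p$ itself over all fields of frequency $\omega_0=2\pi c/\lambda$ and cycle-averaged power at most $\mathcal P$. With $a_{\rm S}=m_ec^2/(\hbar\omega_0)$ and $a_*=a_{\rm S}/(2\alpha^{3/2}\gamma_e)$, the relevant scales are
\begin{equation}\label{scales}
\begin{gathered}
\mathcal P_*=\frac{3m_e^2c^5}{8e^2}a_*^2=3.043\,\zeta^2~{\rm PW},\\
\kappa=\frac{C_0a_{\rm S}}{2\gamma_e}=0.8788\,\zeta,\quad
\zeta=\frac{\lambda}{0.8~\mu{\rm m}}\,\frac{140~{\rm GeV}}{\mathcal E_e}.
\end{gathered}
\end{equation}
We show that the supremum of $p$ is
\begin{equation}\label{pmax}
p_{\max}=\exp[-\kappa\mathcal D(R)],\qquad R=\mathcal P/\mathcal P_*\ge1,
\end{equation}
where $\mathcal D$ is a universal function that obeys
\begin{equation}\label{bound}
\mathcal D(R)\ge\frac{6}{\ln R+9},
\end{equation}
\begin{equation}\label{law}
\lim_{R\to\infty}\mathcal D(R)\ln R=\frac{\pi\mathcal K}{4},\quad 19.9<\frac{\pi\mathcal K}{4}\le9\pi .
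\end{equation}
The constant $\mathcal K$ is defined in Eq.~\eqref{K}. We begin with Eq.~\eqref{pmax} and with explicit multi-cycle beams for 10~PW lasers, and then prove Eqs.~\eqref{bound} and \eqref{law}.

A monochromatic vacuum field of finite power is a superposition of plane waves,
\begin{equation}
\mathbf E={\rm Re}\int\mathbf A(\mathbf n)\,{\rm e}^{i\omega_0(\mathbf n\cdot\mathbf r/c-t)}d\Omega,\qquad \mathbf n\cdot\mathbf A=0 .
\end{equation}
The magnetic field has $\mathbf n\times\mathbf A$ in place of $\mathbf A$. The incoming far field has amplitude $\lambda|\mathbf A|/r$, so $\mathcal P=(c\lambda^2/8\pi)\int|\mathbf A|^2d\Omega$. Let the electron move along $x=ct$, and let $\theta,\psi$ be the polar and azimuthal angles of $\mathbf n$ about this axis. We put $\nu=\sin^2(\theta/2)$ and $\varphi=2\omega_0t$. Then $d\Omega=2d\nu\,d\psi$, and the phase factor on the trajectory is ${\rm e}^{-i\nu\varphi}$. For each plane wave
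\begin{equation}
[\mathbf A+\mathbf e_x\times(\mathbf n\times\mathbf A)]_\perp=2\nu\tilde{\mathbf A},\quad
\tilde{\mathbf A}=-A_\theta\mathbf e_\rho+A_\psi\mathbf e_\psi,
\end{equation}
where $\mathbf e_\rho$ is the cylindrical radial unit vector. The map $\mathbf A\mapsto\tilde{\mathbf A}$ is an isometry onto the $yz$ plane.

We normalize the force as $\mathbf h=e(\mathbf E+\mathbf e_x\times\mathbf B)_\perp/(2m_e\omega_0ca_*)$, so that $\alpha\chi_e^{2/3}=|\mathbf h|^{2/3}$. It follows that $\mathbf h=\mathbf U'(\varphi)$, where
\begin{equation}\label{U}
\mathbf U={\rm Re}\int_0^1 i\mathbf g\,{\rm e}^{-i\nu\varphi}d\nu,\quad
\mathbf g(\nu)=\frac{2e\int\tilde{\mathbf A}\,d\psi}{m_e\omega_0ca_*}.
\end{equation}
The Cauchy-Schwarz inequality in $\psi$ and Parseval's identity give
\begin{equation}\label{power}
\frac{\mathcal P}{\mathcal P_*}\ge\frac13\int_0^1|\mathbf g|^2d\nu=\frac1{3\pi}\int_{-\infty}^\infty|\mathbf U|^2d\varphi,
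\end{equation}
with equality when $\tilde{\mathbf A}$ does not depend on $\psi$. Conversely, every real square-integrable $\mathbf U$ with spectrum in $[-1,1]$ defines such a field through Eq.~\eqref{U}. This is a moving-observer version of McCutchen's relation between the pupil and the axial field \cite{McCutchen1964}. Pupil shaping of field integrals along an electron path is also used in electron optics \cite{Abajo2021}.

Placing the arrival at $\varphi=0$, we obtain $N=\kappa D$ with
\begin{equation}\label{D}
D=\int_{-\infty}^0|\mathbf h|^{2/3}d\varphi,\qquad|\mathbf h(0)|=1 .
\end{equation}
This proves Eq.~\eqref{pmax}, with $\mathcal D(R)$ the infimum of $D$ over the above functions with $\int|\mathbf U|^2d\varphi\le3\pi R$.

Equations~\eqref{U} and \eqref{power} imply $|\mathbf h|^2\le R$. Equality requires $\mathbf g\propto\nu$, which is the bi-dipole wave \cite{Olofsson2022}. Its force decays only as $3\sqrt R\sin\varphi/\varphi$, so its $D$ diverges and is limited in practice by the pulse duration $\tau$. For a Gaussian envelope we estimate
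\begin{equation}\label{bidipole}
D\approx0.71(9R)^{1/3}\int_{\varphi_1}^\infty\varphi^{-2/3}{\rm e}^{-\frac{4\ln2}{3}(\varphi/\omega_0\tau)^2}d\varphi .
\end{equation}
Here 0.71 is the mean of $|\sin\varphi|^{2/3}$, and $\varphi_1$ is the distance from the focus at which the limit is met. For 10~PW, 30~fs, $0.8~\mu$m and 140~GeV, one has $\varphi_1\approx5$ and $D\approx14$, so $p$ is a few times $10^{-6}$.

The power in excess of $\mathcal P_*$ is better spent on removing this tail and steepening the front. We use the real functions
\begin{equation}\label{w}
w_{l,b}(\varphi)=\frac1Z\int_{-1}^1(1-\nu^2)^l\left(\frac{1+\nu}{1-\nu}\right)^{ib/2}{\rm e}^{-i\nu\varphi}d\nu,
\end{equation}
where $Z=2^{2l+1}|\Gamma(l+1+ib/2)|^2/\Gamma(2l+2)$ makes $w_{l,b}(0)=1$. Integration by parts gives
\begin{equation}\label{ode}
\varphi w''+(2l+2)w'+(\varphi-b)w=0 .
\end{equation}
Thus $\varphi^{l+1}w_{l,b}$ is proportional to a regular Coulomb wave function \cite{DLMF}. It is small at $\varphi<0$ and rises through the barrier $0<\varphi\lesssim b$. The choice of phase is suggested by the generalized eigenfunctions of the finite Hilbert transform \cite{Koppelman1959}.

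Taking $w=w_{1,5}$, for which $Z=0.058946$, we define two linearly polarized beams and a circularly polarized one:
\begin{equation}\label{beams}
\begin{aligned}
&{\rm A}:&&\mathbf U=\mathbf e_y\,w(\varphi+2.1)/w'(2.1),\\
&{\rm B}:&&\mathbf U=\mathbf e_y\,w'(\varphi+5.5)/w''(5.5),\\
&{\rm C}:&&h_y+ih_z={\rm e}^{-i\varphi/2}\,w(4.6+\varphi/2)/w(4.6).
\end{aligned}
\end{equation}
Their angular amplitudes are read off from Eqs.~\eqref{U} and \eqref{w}. Equation~\eqref{power} gives their powers,
\begin{equation}\label{Rs}
\begin{gathered}
R_{\rm A}=\frac{32}{45Z^2w'(2.1)^2},\quad R_{\rm B}=\frac{32}{315Z^2w''(5.5)^2},\\
R_{\rm C}=\frac{128}{9Z^2w(4.6)^2}.
\end{gathered}
\end{equation}
The values in Table~\ref{tab:w} follow from $w=\sum c_n\varphi^n$, where $c_{-1}=0$, $c_0=1$ and $(n+1)(n+4)c_{n+1}=5c_n-c_{n-1}$.

\begin{table}[t]
\caption{Values of $w=w_{1,5}$ from its power series.}\label{tab:w}
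\begin{tabular}{rrrrr}
\toprule
$\varphi$&$\int_0^\varphi w$&$w$&$w'$&$w''$\\
\midrule
$-2$&$-0.5857$&$-0.02291$&0.06194&0.2041\\
$-1$&$-0.5303$&0.19589&0.43787&0.5762\\
0&0&1&1.25&1.05\\
1&1.8176&2.8436&2.4953&1.3931\\
2&6.1441&6.0429&3.8868&1.2908\\
2.1&6.7680&6.4379&4.0136&1.2454\\
3&14.322&10.476&4.8499&0.5173\\
4&27.257&15.373&4.7125&$-0.8693$\\
4.6&37.289&17.987&3.9029&$-1.8298$\\
5&44.775&19.385&3.0475&$-2.4380$\\
5.5&54.794&20.575&1.6611&$-3.0786$\\
\bottomrule
\end{tabular}
\end{table}

We now bound $D$ for these beams, starting with the tails. Put $v(\xi)=w(-\xi)$ and
\begin{multline}
Q_k=\xi^{k+1}v'^2+(k+1)\xi^kvv'\\
+\left[\xi^2+5\xi+\tfrac12(k+1)(4-k)\right]\xi^{k-1}v^2 .
\end{multline}
Equation~\eqref{ode} gives
\begin{multline}\label{dQ}
Q_k'=(2k-6)\xi^kv'^2\\-\left[5\xi-\tfrac12(k^2-1)(4-k)\right]\xi^{k-2}v^2 .
\end{multline}
For $\xi\ge2$ this shows that $Q_3\le Q_3(2)<0.1405$. Write $X=\xi^2v'+2\xi v$, $Y=\xi^2v$ and $S=1+5/\xi-2/\xi^2\in[1,3]$. Then $Q_3=X^2+SY^2$ and $\xi^2v''=-4X/\xi-(S-6/\xi^2)Y$, with $0\le S-6/\xi^2\le S$. Hence
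\begin{equation}
\xi^4v^2\le Q_3(2),\qquad \xi^4v''^2\le7Q_3(2).
\end{equation}
Since also $v'=O(\xi^{-2})$, $Q_{8/3}$ vanishes at infinity. Equation~\eqref{dQ} then yields $\int_2^\infty\xi^{8/3}v'^2d\xi\le\frac32Q_{8/3}(2)<0.1638$. We integrate the two pointwise bounds, and for $v'$ we use H\"older's inequality with $\int_2^\infty\xi^{-4/3}d\xi=3/2^{1/3}$. The result is
\begin{equation}\label{tails}
\int_{-\infty}^{-2}|w^{(n)}|^{2/3}d\varphi\le1.24,\ 0.976,\ 2.37
\end{equation}
for $n=0,1,2$, respectively.

For the remaining range, Eq.~\eqref{w} gives $|w^{(4)}|\le4/(35Z)<1.94$. On an interval of length at most one, $w''$ therefore differs from its linear interpolant by at most $0.97\,t(1-t)$, where $t\in[0,1]$ is the relative position. With Table~\ref{tab:w}, this proves that $w''>0$ on $[-2,3]$, that $w''<0$ on $[4,5.5]$, and that $\int_3^4|w''|d\varphi<0.531$. Consequently $w'>0$ on $[-2,5.5]$, $w>0$ on $[-1,5.5]$, and $|w|<0.196$ on $[-2,-1]$.

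We split the range at the integers and use $\int_I|F|^{2/3}\le|I|^{1/3}(\int_I|F|)^{2/3}$ on each piece $I$. Wherever $F$ keeps its sign, the last integral is a difference of two table entries. Summation gives
\begin{equation}\label{sums}
\begin{gathered}
\int_{-2}^{2.1}|w'|^{2/3}d\varphi\le5.16,\quad\int_{-2}^{5.5}|w''|^{2/3}d\varphi\le7.82,\\
\int_{-2}^{4.6}|w|^{2/3}d\varphi\le18.64 .
\end{gathered}
\end{equation}
Equations~\eqref{beams}, \eqref{Rs}, \eqref{tails} and \eqref{sums} lead to Table~\ref{tab:p}.

\begin{table}[t]
\caption{Bounds for the beams \eqref{beams}. The last three columns refer to an on-axis electron with $\mathcal E_e=140$~GeV.}\label{tab:p}
\begin{tabular}{cccccc}
\toprule
Beam&$R\le$&$D\le$&$\lambda$ ($\mu$m)&$\mathcal P$ (PW) $\le$&$p\ge$\\
\midrule
A&12.71&2.43&0.4&9.7&0.34\\
B&3.09&4.82&0.8&9.5&0.014\\
C&12.66&5.80&0.4&9.7&0.078\\
\bottomrule
\end{tabular}
\end{table}

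These probabilities also hold exactly for pulses of finite energy. The force has temporal frequencies of at most $2\omega_0$. By Eq.~\eqref{power}, a wave of any frequency $\omega\ge\omega_0$ can produce the same force with power $\mathcal P\omega/\omega_0$. Averaging these waves over $\omega_0\le\omega\le\omega_0+\Delta\omega$ leaves the force on the trajectory unchanged. By the triangle inequality, the peak cycle-averaged incoming power is at most $\bar{\mathcal P}=(1+\Delta\omega/2\omega_0)\mathcal P$. By Parseval's identity, the pulse energy is $2\pi\bar{\mathcal P}/\Delta\omega$. For $2\pi/\Delta\omega=30$~fs, all three beams need less than 10~PW and 300~J.

Beam A thus attains the fraction $1/3$ of Ref.~\cite{Jirka2022} at the same power and electron energy, with a multi-cycle second-harmonic pulse in place of a half-cycle pulse. Our criterion is stricter, since the simulations of that work count every electron with $\alpha\chi_e^{2/3}\ge0.95$, whether or not it has radiated. On the other hand, they average over a bunch of thickness $\lambda/5$, whereas Table~\ref{tab:p} refers to one trajectory. Beam B exceeds the estimate \eqref{bidipole} by more than three orders of magnitude. Both beams require arrival at the proper optical phase, while beam C does not. A delay $\delta t$ multiplies $\mathbf g$ by ${\rm e}^{-i\omega_0\delta t}$. For beam C we have $\mathbf g\propto\mathbf e_y-i\mathbf e_z$, so in the monochromatic wave the delay only rotates $\mathbf h$.

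It is natural to ask how much more could be gained from other fields or from higher power. We therefore prove Eq.~\eqref{bound}, treating $D_s=\int_{-\infty}^0|\mathbf h|^sd\varphi$ for any $s>0$. The function $f(\varphi)=\mathbf h(\varphi)\cdot\mathbf h(0)$ is real on the real axis and entire, of exponential type $\sigma\le1$. It satisfies $f(0)=1$ and $|f(z)|\le{\rm e}^{L+|{\rm Im}\,z|}$, where $L=\frac12\ln R$.

Such a function equals the symmetric product $\prod(1-z/z_n)$ over its zeros. In the upper half-plane, $\ln|f|$ is the sum of $\sigma\,{\rm Im}\,z$, the Poisson integral of its boundary values, and the Blaschke terms $\ln|(z-z_n)/(z-\bar z_n)|$ with ${\rm Im}\,z_n>0$ \cite{Levin1996}. Comparing the two representations at $z=id$, $d>0$, we find
\begin{equation}\label{poisson}
d+\frac d\pi\int_{-\infty}^\infty\frac{\ln|f(\varphi)|}{\varphi^2+d^2}\,d\varphi\ge\sum_n\ln\left|1-\frac{id}{\tilde z_n}\right|\ge0,
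\end{equation}
where $\tilde z_n={\rm Re}\,z_n-i|{\rm Im}\,z_n|$.

Next, cut the plane along $\Sigma=(-\infty,0]\cup[\ell,\infty)$, $\ell>0$, and let $m_z$ be the harmonic measure of the cut plane seen from $z$. The harmonic function $M(z)={\rm Re}\sqrt{z(\ell-z)}$ vanishes on $\Sigma$ and obeys $0\le M-|{\rm Im}\,z|\le\ell/2$. Hence $\ln|f|-M$ is subharmonic and bounded above, and the maximum principle gives
\begin{equation}\label{Psi}
\ln|f(z)|\le\Psi(z)\equiv M(z)+\int_\Sigma\ln|f|\,dm_z .
\end{equation}
In the upper half-plane, $\Psi-{\rm Im}\,z$ is the Poisson integral of boundary values that are at least $\ln|f|$. Equation~\eqref{poisson} thus implies $\Psi(id)\ge0$.

Choose $0<\mu<1/2$, and set $q=\cos\pi\mu$ and $\ell=2dq/(1-q^2)$. Then $M(id)=d/\sin\pi\mu$. The map $z\mapsto\sqrt{z/(z-\ell)}$ takes the cut plane to a half-plane, where the harmonic measure of an interval is the subtended angle divided by $\pi$. By the law of cosines, the segment $[-d\tan\beta,0]$ has $m_{id}$-measure $\Theta/\pi$, where
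\begin{equation}\label{Theta}
\cos\Theta=\cos\beta-q\sin\beta,\quad
\frac{d\beta}{d\Theta}=\frac{\sin\Theta}{\sqrt{q^2+\sin^2\Theta}} .
\end{equation}
The whole negative axis corresponds to $0<\Theta<\Theta_m=\pi(1-\mu)$, and $[\ell,\infty)$ has measure $\mu$. Denoting the mean over $(0,\Theta_m)$ by brackets, we obtain
\begin{equation}
(1-\mu)\langle\ln|f|\rangle\ge-\mu L-d/\sin\pi\mu .
\end{equation}
Jensen's inequality in the variable $\Theta$ gives $D_s\ge\Lambda d\exp(s\langle\ln|f|\rangle)$, with
\begin{equation}
\Lambda=\Theta_m\exp\left\langle\ln\frac{d\beta}{d\Theta}-2\ln\cos\beta\right\rangle .
\end{equation}
Taking $d=(1-\mu)\sin(\pi\mu)/s$, we arrive at
\begin{equation}\label{master}
D_s\ge\frac{\Lambda(1-\mu)\sin\pi\mu}{{\rm e}\,s}\,R^{-s\mu/[2(1-\mu)]} .
\end{equation}

To bound $\Lambda$, put $r=\sqrt{1+q^2}$. The function $\ln(d\beta/d\Theta)$ has mean $-\ln(q+r)$ on $(0,\pi)$. It is symmetric about $\pi/2$ and decreases beyond that point, so its mean on $(0,\Theta_m)$ is no smaller. Since $d\beta/d\Theta\le1/r$, we have $\cos\beta\le\min[1,(\Theta_m-\Theta)/r]$, and so $\langle-2\ln\cos\beta\rangle\ge2r/\Theta_m$. Therefore
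\begin{equation}
\Lambda\ge\frac{\Theta_m{\rm e}^{2r/\Theta_m}}{q+r}\ge\frac{2{\rm e}\,r}{q+r}\ge2{\rm e}(2-\sqrt2).
\end{equation}
With $t=\mu/(1-\mu)$, the inequality $\sin\pi\mu\ge\pi\mu(1-\mu)$ gives $(1-\mu)\sin\pi\mu\ge\pi t\,{\rm e}^{-3t}$. The choice $t=2/(s\ln R+6)$ now yields
\begin{equation}\label{Ds}
D_s\ge\frac{4\pi(2-\sqrt2)}{{\rm e}\,s\,(s\ln R+6)}>\frac{2.7}{s\,(s\ln R+6)} .
\end{equation}
For $s=2/3$ this proves Eq.~\eqref{bound}. As an example, 50~GeV electrons at $0.8~\mu$m have $\kappa=2.46$ and $\mathcal P_*=23.9$~PW. For them $p\ge1/3$ requires more than 2~EW, whatever the focusing.

The proof used only the bandwidth and the maximum of $\mathbf h$. It therefore covers any pulse of energy $\mathcal E_L$ with no frequencies above $\omega_0$, including chirped and multi-beam pulses. Write the pulse as an integral over $\omega$ of waves with power $\mathcal P_\omega$, so that $\mathcal E_L=2\pi\int\mathcal P_\omega d\omega$. Then $|\mathbf h|\le\int(\omega/\omega_0)(\mathcal P_\omega/\mathcal P_*)^{1/2}d\omega$. By the Cauchy-Schwarz inequality, Eq.~\eqref{Ds} holds with $R=\omega_0\mathcal E_L/(6\pi\mathcal P_*)$.

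We turn to the sharp law \eqref{law}. Its constant is
\begin{equation}\label{K}
\mathcal K=\inf_G\int_0^\infty|G(y)|^{2/3}\,2y\,dy,
\end{equation}
where $G$ is even, entire and real on the real axis, with $G(0)=1$ and $|G(y)|\le{\rm e}^{|{\rm Im}\,y|}$. Constants of this (Nikolskii) type are known as scaling limits of polynomial extremal problems \cite{Lubinsky2015,Dai2017}, and we borrow the rescaling idea from there. It is also known that band-limited functions can rise arbitrarily fast \cite{Trefethen2025}. Equation~\eqref{law} gives the power that such a rise costs in our problem.

For the lower bound, move the origin to the first point where $|\mathbf h|=1$. This does not increase $D$, and it makes $|f|\le1$ on the negative axis. With $\ell=2L/\pi$, Eq.~\eqref{Psi} gives
\begin{equation}
\ln|f(z)|\le{\rm Re}\left[\sqrt{z(\ell-z)}+\ell\arcsin\sqrt{z/\ell}\right].
\end{equation}
The even entire functions $G_R(y)=f(-y^2/4\ell)$ then satisfy $\ln|G_R|\le|{\rm Im}\,y|+O(\ell^{-2})$ on bounded sets. By Montel's theorem, any sequence of them with $R\to\infty$ has a subsequence converging to a function admissible in Eq.~\eqref{K}. Since $4\ell D\ge\int_0^\infty|G_R|^{2/3}2y\,dy$ and $\pi\ell=\ln R$, Fatou's lemma gives $\liminf\mathcal D\ln R\ge\pi\mathcal K/4$.

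For the upper bound we need three properties of the functions \eqref{w}. Write again $v(\xi)=w_{l,b}(-\xi)$.

(i) By Eq.~\eqref{ode}, $v^2+\xi v'^2/(\xi+b)$ does not increase when $l\ge-1/2$. Hence $|w_{l,b}|\le1$ on the negative axis.

(ii) For $l=0$ and $F=\xi v$, the positive quantity $F'^2+(1+b/\xi)F^2$ starts from one and has derivative $-bv^2$. Hence $\int_0^\infty v^2d\xi\le1/b$ and $v^2\le1/(b\xi)$.

(iii) As $b\to\infty$, the power series of $w_{l,b}(-y^2/4b)$ tends to $J_0(y)$ for $l=-1/2$ and to $2J_1(y)/y$ for $l=0$, where $J_n$ are Bessel functions.

Take an admissible $G$ for which the integral \eqref{K} is finite. As a radial function on the plane it is integrable and of exponential type at most one. The Paley-Wiener theorem gives $G(y)=\int_0^1\hat G(t)J_0(ty)\,t\,dt$ with a bounded real $\hat G$. For $0<\epsilon<1/3$ and $\eta=1-3\epsilon$, define
\begin{equation}
H(\varphi)=w_{0,\epsilon b}^3(\epsilon\varphi)\int_0^1\hat G(t)\,w_{-1/2,\eta t^2b}(\eta\varphi)\,t\,dt .
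\end{equation}
Its spectrum lies in $[-1,1]$, and $H(0)=1$. The normalizations are $Z=\pi/\cosh(\pi b/2)$ for $l=-1/2$ and $Z=\pi b/\sinh(\pi b/2)$ for $l=0$. They give $|w_{l,b}|\le{\rm e}^{\pi b/2}$ in both cases, and $\int w_{0,b}^2d\varphi\le\pi{\rm e}^{\pi b}$. Thus $\int H^2d\varphi=O({\rm e}^{\pi b})$ at fixed $G$ and $\epsilon$.

Put $\varphi=-y^2/4b$ and let $b\to\infty$. By (iii), $w_{0,\epsilon b}^2(\epsilon\varphi)$ tends to $[2J_1(\epsilon y)/\epsilon y]^2\le1$. By (ii), its integral against $2y\,dy$ is at most $4/\epsilon^2$, which equals the integral of the limit. The convergence therefore holds in $L^1(2y\,dy)$ as well, by Scheff\'e's lemma. The second factor of $H$ is uniformly bounded by (i) and tends to $G(\eta y)$. Hence
\begin{equation}
\lim_{b\to\infty}4b\int_{-\infty}^0|H|^{2/3}d\varphi\le\frac1{\eta^2}\int_0^\infty|G|^{2/3}2y\,dy,
\end{equation}
and the range $\varphi<-1$ contributes nothing to the limit. Property (ii) also gives $H(-1)\to0$.

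Now set
\begin{equation}
\mathbf U(\varphi)=\frac{\mathbf e_y}{1-H(-1)}\int_{\varphi-1}^{\varphi}H(\varphi')\,d\varphi' .
\end{equation}
This field has $|\mathbf h(0)|=1$ and is admissible with $\ln R=\pi b+O(1)$. Subadditivity of $|\cdot|^{2/3}$ shows that the shifted term $H(\varphi-1)$ adds only $o(1/b)$ to $D$. Letting $\epsilon\to0$ and minimizing over $G$, we get $\limsup\mathcal D\ln R\le\pi\mathcal K/4$. This establishes the limit in Eq.~\eqref{law}.

To bound the limit from above, we use the standard device of raising the $L^2$ extremal function to a power (see Ref.~\cite{Brevig2022}). The choice $G=[6J_1(y/3)/y]^3$ gives $\mathcal K\le36$. To bound it from below, take $\mu=3/\ln R$ in Eq.~\eqref{master}, so that $q\to1$. At $q=1$, Eq.~\eqref{Theta} gives $2\cos\beta=\cos\Theta+\sqrt{1+\sin^2\Theta}$. The values of $\cos\beta$ at $\Theta$ and $\pi-\Theta$ have the product $\frac12\sin^2\Theta$, so $\langle-2\ln\cos\beta\rangle=\ln8$. By Fatou's lemma $\liminf\Lambda\ge8\pi(\sqrt2-1)$, and hence $\pi\mathcal K/4\ge36\pi^2(\sqrt2-1)/{\rm e}^2>19.9$.

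The logarithmic bound persists if moderate losses are allowed. At large $\chi_e$, the energy fraction $u$ taken by a photon has the density $u^{-2/3}(1-u)^{-1/3}[1+(1-u)^2]$ divided by $28\pi/(9\sqrt3)$ \cite{Ritus1985}. Keeping only the factor $(1-u)^{-1/3}$ shows that more than one sixth of the emissions have $u>1/2$. An electron that reaches the limit with at least half of its energy must avoid all of these up to the first point where $|\mathbf h|=1$. Softer emissions only increase the rate, since $W_\gamma\propto\gamma_e^{-1/3}$. The probability of such an arrival is therefore at most $\exp[-\kappa/(\ln R+9)]$.

The bound also persists for the full LCFA rate \cite{Baier1998},
\begin{equation}
W=\frac{\alpha m_ec^2}{3\sqrt3\pi\hbar\gamma_e}\int_0^\infty\frac{5u^2+7u+5}{(1+u)^3}K_{2/3}\!\left(\frac{2u}{3\chi_e}\right)du .
\end{equation}
The rational factor decreases with $u$, so $W/\chi_e$ decreases with $\chi_e$. Before the first arrival we thus have $W\ge W_*|\mathbf h|$, where $W_*$ is the rate at the limit. Equation~\eqref{Ds} with $s=1$ then gives $N\ge2.7(W_*/2\omega_0)/(\ln R+6)$. Moreover, $z^{2/3}K_{2/3}(z)$ decreases, so $W\le W_\gamma$ and Table~\ref{tab:p} remains valid.

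The scope of these results is set by the model. Before the first arrival the deflection angle is at most $Da_*/\gamma_e$, which is about 0.02 or less for the three beams. As in earlier proposals, the perturbative rate is used all the way up to the limit. At very large $R$, pair creation invalidates the prescribed field, so Eq.~\eqref{law} is a statement about the model, while Eq.~\eqref{bound} and Table~\ref{tab:p} are the results for finite powers. The beams require illumination from nearly the full solid angle. We have not averaged over the transverse size of a bunch or performed simulations. We have also neglected cascades, which can screen a seeded multi-cycle focus at these powers \cite{Gonoskov2017}.

In summary, we have reduced the search for the optical field that best brings an electron to $\alpha\chi_e^{2/3}=1$ to an extremal problem for band-limited functions. The least optical depth behaves as $\pi\mathcal K\kappa/[4\ln(\mathcal P/\mathcal P_*)]$, so suppressing emission by power alone is exponentially expensive. A moderate excess over $\mathcal P_*$ is nevertheless very effective when it is spent on the angular amplitude and phase of the beam. It allows a multi-cycle 10~PW pulse at $0.4~\mu$m to deliver a correctly phased, on-axis 140~GeV electron to the nonperturbative limit without emission, with probability above one third.

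\end{document}
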